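\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{erem}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Mk}{\Bbbk}
\newcommand{\sK}{\mathsf K}
\newcommand{\kO}{\mathcal O}
\newcommand{\kD}{\mathcal D}

\begin{document}
\title[Representation embeddings]{Representation embeddings and infinite dimensional modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16G60, secondary: 16D70, 16D90, 16G20}

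\begin{abstract}
We prove that an exact functor which is a representation embedding on finite dimensional modules need not be one on all modules. This answers a question of Iovanov. Over an algebraically closed field of characteristic zero, such embeddings starting from an algebra $S$ all keep their properties on infinite dimensional modules if and only if $S$ is representation finite. Otherwise one of them decomposes a generic module and identifies two non-isomorphic modules. Over an arbitrary field there is a counterexample between any two wild algebras.
\end{abstract}
\maketitle

\section*{Introduction}

Classification problems for modules are usually compared by means of \emph{representation embeddings}, that is, exact functors which preserve indecomposability and reflect isomorphism. Wild algebras, in particular, are defined in these terms \cite{dr}. An exact functor between the categories of finite dimensional modules over two finite dimensional algebras is a tensor product with a bimodule, so it is defined on all modules. Iovanov \cite[\S6.1]{io} asked, in the more general setting of comodules, whether an exact functor that is a representation embedding in finite dimensions must be one in all dimensions (see also \cite[\S1.4]{en}). The stronger property is what one needs, for instance, to embed Ziegler spectra \cite{pr} or to transport large indecomposables \cite{si,en}. The answer is positive for full functors (cf.\ \cite{si}). Gregory and Prest \cite[Theorem 4.2]{gp} showed that finitely controlled embeddings have left inverses, so they reflect isomorphism of all modules. Recently Enomoto \cite{en} obtained a positive answer for the embeddings of Kronecker modules constructed by Bongartz \cite{bo}.

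We shall show that in general the answer is negative, and that in characteristic zero it is negative for every source algebra of infinite type. The counterexamples come from a matrix problem in which an endomorphism of a module is only defined modulo a certain ideal. The ideal is built from a system of linear operator equations which has solutions on some modules, but on no nonzero module of finite dimension. We use two such systems. The first says that the identity is a sum of commutators. Its relation to traces and to differential operators is familiar from the theory of deformed preprojective algebras \cite{ch,cb}. The second consists of the relations of Leavitt \cite{le}. To identify non-isomorphic modules we use modules with isomorphic squares, a phenomenon discovered for abelian groups by J\'onsson \cite{jo}.

\section{Representation embeddings}
\label{s1}

All algebras and functors are linear over a field $\Mk$, which is arbitrary unless we say otherwise. The letters $R,S,T$ always denote finite dimensional algebras. For an algebra $A$ we write $\Mod A$ for the category of all left $A$-modules and $\md A$ for that of the finite dimensional ones. We set $\Sigma=\Mk\langle x,y\rangle$ and denote by $\sK_n$ the path algebra of the quiver with two vertices $1,2$ and $n$ arrows $1\to2$. A module is \emph{generic} if it is indecomposable, infinite dimensional and of finite length over its endomorphism ring.

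We call a functor $F:\Mod A\to\Mod A'$ \emph{admissible} if it is exact, commutes with direct sums and maps $\md A$ to $\md A'$. By the Eilenberg--Watts theorem, the admissible functors $\Mod S\to\Mod R$ are the functors $M\otimes_S-$, where $M$ is a finite dimensional $R$-$S$-bimodule which is projective over $S$. Every exact functor $\md S\to\md R$ is the restriction of such a functor, and the latter is unique up to isomorphism.

\begin{defin}\label{emb}
\begin{enumerate}
\item An admissible functor $F:\Mod A\to\Mod A'$ is a \emph{finite embedding} if, for $V,W\in\md A$,
\begin{enumerate}
\item $F(V)$ is indecomposable whenever $V$ is;
\item $F(V)\simeq F(W)$ implies $V\simeq W$.
\end{enumerate}
It is a \emph{global embedding} if (a) and (b) hold for all $V,W\in\Mod A$.
\item An algebra $R$ is \emph{wild} if there is an $R$-$\Sigma$-bimodule $M$, free of finite rank over $\Sigma$, such that $M\otimes_\Sigma-$ is a finite embedding. It is \emph{strictly wild} if this functor can be chosen full on $\md\Sigma$.
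\end{enumerate}
\end{defin}

Recall that for every finitely generated algebra $\Gamma$ there is a fully faithful functor $\Mod\Gamma\to\Mod\Sigma$ given by a bimodule which is free of finite rank over $\Gamma$ \cite{br}. Namely, if $\gamma_1,\dots,\gamma_m$ generate $\Gamma$, one maps $V$ to $V^{m+2}$. Here $x$ acts as the upper nilpotent Jordan block, while $y$ has units on the first subdiagonal, $\gamma_1,\dots,\gamma_m$ on the second one and zeros elsewhere. Hence, if $R$ is wild, there is a finite embedding $\Mod\Gamma\to\Mod R$ given by a bimodule which is free of finite rank over $\Gamma$. If $R$ is strictly wild, it can be chosen full on $\md\Gamma$.

An admissible functor $F=M\otimes_S-:\Mod S\to\Mod R$ has the left adjoint $F^*=M^\vee\otimes_R-$, where $M^\vee=\Hom_S(M,S)$. This adjoint also preserves finite dimensionality. The \emph{radical} of $\md S$ is the ideal of morphisms all of whose components between indecomposable summands are non-invertible. The following facts are known, and we include the short proofs.

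\begin{prop}\label{easy}
Let $F:\Mod S\to\Mod R$ be a finite embedding.
\begin{enumerate}
\item $F(V)\ne0$ for $V\ne0$, and $F$ maps the radical of $\md S$ into that of $\md R$.
\item If $F$ is full on $\md S$, it is fully faithful on $\Mod S$.
\item If $S$ is representation finite, $F$ is a global embedding.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A nonzero module has a simple submodule, whose image under $F$ is indecomposable, hence nonzero. As $F$ is exact, it kills no nonzero module. Therefore it is faithful and maps non-invertible morphisms to non-invertible ones. It remains to use (a).

(2) The counit $F^*F(V)\to V$ is invertible for $V\in\md S$, in particular for $V=S$. So $M^\vee\otimes_RM\to S$ is an isomorphism, and the counit is invertible for every $V$.

(3) Every $S$-module is a direct sum of finite dimensional indecomposables \cite[Corollary 4.4]{rt}. The functor $F$ maps non-isomorphic finite dimensional indecomposables to non-isomorphic modules with local endomorphism rings. Both (a) and (b) now follow from the Krull--Schmidt--Azumaya theorem.
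\end{proof}

Our aim is the following result.

\begin{theorem}[\sc Main Theorem]\label{main}
Let $R$ be any wild algebra.
\begin{enumerate}
\item Suppose that $\Mk$ is algebraically closed of characteristic $0$ and $S$ is representation infinite. Then there is a finite embedding $F:\Mod S\to\Mod R$ such that $F(G)$ is decomposable for some generic module $G$, and $F(V)\simeq F(W)$ for some non-isomorphic modules $V,W$.
\item Suppose that $\Mk$ is arbitrary and $S$ is wild. Then there is a finite embedding $F:\Mod S\to\Mod R$ such that $F(N)$ is decomposable for some indecomposable pure-injective module $N$. If $S$ is strictly wild, $F$ can be chosen so that, in addition, $F(V)\simeq F(W)$ for some non-isomorphic modules $V,W$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{s3}. Modules over a finite dimensional algebra are the same as comodules over the dual coalgebra, so Iovanov's question has a negative answer over every field. Since generic modules are pure-injective, we also see that in both cases the rule $N\mapsto F(N)$ does not even define a map between the Ziegler spectra. Together with Proposition \ref{easy}(3), the theorem gives a complete answer in characteristic zero.

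\begin{corol}\label{c1}
Let $\Mk$ be algebraically closed of characteristic $0$. The following conditions on an algebra $S$ are equivalent:
\begin{enumerate}
\item $S$ is representation finite;
\item every finite embedding $\Mod S\to\Mod R$, for every $R$, preserves indecomposability of all modules;
\item every finite embedding $\Mod S\to\Mod R$, for every $R$, reflects isomorphism of all modules.
\end{enumerate}
\end{corol}

The next statement, also proved in Section \ref{s3}, concerns the definition of wildness itself.

\begin{corol}\label{c2}
Over any field, every wild algebra $R$ has an $R$-$\Sigma$-bimodule $M$, free of finite rank over $\Sigma$, such that $M\otimes_\Sigma-$ is a finite embedding, but on $\Mod\Sigma$ it neither preserves indecomposability nor reflects isomorphism.
\end{corol}

We do not know whether Corollary \ref{c1} holds in positive characteristic. There our results say nothing about tame algebras $S$ of infinite type. For wild algebras $S$ that are not strictly wild, they only concern indecomposability.

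\section{Tests and related functors}
\label{s2}

\begin{defin}\label{test}
A \emph{test} over $S$ is a homomorphism of $S$-bimodules $u:S\to B$, where $\dim B<\infty$. For $V\in\Mod S$ we denote by $u_V:V\to B\otimes_SV$ the map $v\mapsto u(1)\otimes v$. We say that $V$ \emph{passes} the test if $u_V$ is a split monomorphism of $S$-modules. The test is \emph{severe} if no nonzero finite dimensional module passes it.
\end{defin}

The class of modules passing $u$ is closed under finite direct sums and direct summands. Homomorphisms $z:B\otimes_SV\to V$ correspond to bimodule homomorphisms $\varphi:B\to\End_\Mk V$ by the rule $\varphi(b)v=z(b\otimes v)$. So $V$ passes $u$ if and only if there is such a $\varphi$ with $\varphi(u(1))=1$.

In particular, tests can be given by equations. Consider a finite system
\begin{equation}\label{e21}
 \sum_{j,\nu}a_{ij\nu}\,\zeta_j\,b_{ij\nu}=d_i\qquad(a_{ij\nu},b_{ij\nu},d_i\in S)
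\end{equation}
in finitely many unknowns $\zeta_j$. Take the direct sum of $S$ and the free bimodule with generators $\zeta_j$. Let $B$ be its quotient by the sub-bimodule generated by the differences of the two sides of \eqref{e21}, and let $u:S\to B$ be the natural map. Then $V$ passes $u$ if and only if \eqref{e21} has a solution in $\End_\Mk V$.

\begin{lemma}\label{pi}
If a test is passed by a nonzero module, it is passed by an indecomposable pure-injective module.
\end{lemma}
\begin{proof}
Let $V\ne0$ pass the test. By \cite[Corollary 6.9]{zi}, $V$ is elementarily equivalent to a direct sum of indecomposable pure-injective modules. Let $N$ be one of them. The sum embeds elementarily, hence purely, into an ultrapower $V'$ of $V$. So $N$ is a pure submodule of $V'$ and, being pure-injective, a direct summand. The operators $\varphi(b)$ act on $V'$ coordinatewise. Therefore $V'$ passes the test, and so does $N$.
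\end{proof}

Given a test $u:S\to B$, we are going to construct a quiver $\Delta$ whose representations encode endomorphisms of $S$-modules $X$ modulo those that factor through $u_X$. Put $c=u(1)$ and fix $\Mk$-bases of $S$ and $B$. Below $s$ and $b$ run through these bases. For a pair $(X,e)$, where $X\in\Mod S$ and $e\in\End_SX$, consider the three vector spaces
\[
 \Theta_1=X,\qquad \Theta_2=(B\otimes_\Mk X)\oplus X,\qquad \Theta_3=B\otimes_\Mk X
\]
and the linear maps
\begin{align*}
 \alpha_s&:\Theta_1\to\Theta_1, & v&\mapsto sv,\\
 \beta_s&:\Theta_2\to\Theta_2, & (w,v)&\mapsto(sw,sv),\\
 \iota&:\Theta_1\to\Theta_2, & v&\mapsto(0,v),\\
 \pi&:\Theta_2\to\Theta_3, & (w,v)&\mapsto w,\\
 \tau_b&:\Theta_1\to\Theta_3, & v&\mapsto b\otimes v,\\
 \rho_{b,s}&:\Theta_1\to\Theta_2, & v&\mapsto(bs\otimes v-b\otimes sv,\,0),\\
 \gamma&:\Theta_1\to\Theta_2, & v&\mapsto(c\otimes v,\,ev).
\end{align*}
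Here $S$ acts on $B\otimes_\Mk X$ through the first factor. These data form a representation $\Theta(X,e)$ of a finite quiver $\Delta$ with three vertices, and $\Delta$ only depends on the chosen bases. We regard $\Theta(X,e)$ as a module over the finitely generated algebra $\Mk\Delta$. Clearly
\[
 \Theta(X\oplus X',e\oplus e')\simeq\Theta(X,e)\oplus\Theta(X',e').
\]

\begin{prop}\label{mor}
Morphisms $\Theta(X,e)\to\Theta(X',e')$ are in one-to-one correspondence with the pairs $(f,z)$, where $f\in\Hom_S(X,X')$, $z\in\Hom_S(B\otimes_SX,X')$ and
\begin{equation}\label{e22}
 e'f-fe=z\,u_X .
\end{equation}
The component $f$ is compatible with composition. The morphism $(f,z)$ is invertible if and only if $f$ is, and an endomorphism of the form $(0,z)$ has square zero.
\end{prop}
\begin{proof}
A morphism is a triple of linear maps $f_i:\Theta_i\to\Theta'_i$ commuting with the arrows. Put $f=f_1$. Commutation with the $\alpha_s$ means that $f$ is $S$-linear, and commutation with the $\tau_b$ means that $f_3=1\otimes f$. Commutation with $\iota$ and $\pi$ then means that
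\[
 f_2(w,v)=\big((1\otimes f)w,\ zw+fv\big)
\]
for some $\Mk$-linear map $z:B\otimes_\Mk X\to X'$. The arrows $\beta_s$ now impose exactly the $S$-linearity of $z$. The arrows $\rho_{b,s}$ impose that $z$ kills all elements $bs\otimes v-b\otimes sv$, that is, factors through $B\otimes_SX$. Finally, the arrow $\gamma$ gives $z(c\otimes v)+fev=e'fv$, which is \eqref{e22}. The remaining assertions follow from the triangular form of $f_2$.
\end{proof}

\begin{theorem}\label{fun}
Let $u$ be a severe test over $S$, and let $R$ be wild. There are a finite embedding $F:\Mod S\to\Mod R$ and a faithful admissible functor $F_0:\Mod S\to\Mod R$ such that
\[
 F(V)\simeq F_0(V\oplus V)\quad\text{for every module $V$ passing $u$.}
\]
As a functor to vector spaces, $F$ is isomorphic to $V\mapsto V^r$ for some $r$.
\end{theorem}
\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, viewed as an endomorphism of $V^2$. Set
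\[
 F'(V)=\Theta(V^2,J),\qquad F'_0(V)=\Theta(V,0).
\]
A homomorphism $f$ is sent to the pair $(f\oplus f,0)$ by $F'$ and to the pair $(f,0)$ by $F'_0$. As functors to vector spaces, both are finite direct sums of copies of the forgetful functor. So they are faithful admissible functors $\Mod S\to\Mod\Mk\Delta$.

We check that $F'$ is a finite embedding. Let $V,W\in\md S$ and $F'(V)\simeq F'(W)$. Then $V^2\simeq W^2$ by Proposition \ref{mor}, whence $V\simeq W$ by the Krull--Schmidt theorem.

Now let $V\in\md S$ be indecomposable. Then $E=\End_SV$ is a local algebra with nilpotent radical; put $\bar E=E/\rad E$. Let $(f,z)$ be an idempotent endomorphism of $F'(V)$, so that $f\in\Mat_2(E)$ is an idempotent. By \eqref{e22}, every entry of $Jf-fJ$ is an endomorphism of $V$ which factors through $u_V$. Since $V$ does not pass $u$, no such endomorphism is invertible. Hence the image $\bar f\in\Mat_2(\bar E)$ commutes with $J$, that is,
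\[
 \bar f=\begin{pmatrix}d&d'\\0&d\end{pmatrix}.
\]
As $\bar f$ is an idempotent and $\bar E$ is a division ring, $\bar f$ equals $0$ or $1$. Passing to the complementary idempotent if necessary, we may assume that $\bar f=0$. Then $f$ is nilpotent, so $f=0$. Thus $(f,z)$ has square zero and is itself zero. Therefore $F'(V)$ is indecomposable.

Suppose next that $V$ passes $u$. Then so does $V^2$, and we can choose $z_0$ with $z_0u_{V^2}=1$. The pair $(1,-Jz_0)$ satisfies \eqref{e22} with $e=J$ and $e'=0$. Hence it is an isomorphism
\[
 F'(V)=\Theta(V^2,J)\ \longrightarrow\ \Theta(V^2,0)=F'_0(V^2).
\]
It remains to put $F=HF'$ and $F_0=HF'_0$, where $H:\Mod\Mk\Delta\to\Mod R$ is a finite embedding given by a bimodule which is free of finite rank over $\Mk\Delta$.
\end{proof}

Severe tests can be transported along finite embeddings. No information on the behaviour of the embedding on infinite dimensional modules is needed for this.

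\begin{prop}\label{trans}
Let $\Phi:\Mod T\to\Mod S$ be a finite embedding and $u$ be a severe test over $T$. There is a severe test $u'$ over $S$ such that $\Phi(N)$ passes $u'$ whenever $N$ passes $u$.
\end{prop}
\begin{proof}
Let $\Phi=M\otimes_T-$ and $u:T\to B$. Denote by $\eta:1\to\Phi\Phi^*$ and $\varepsilon:\Phi^*\Phi\to1$ the unit and the counit of the adjunction. Define $u'$ as the composition
\[
 S\xrightarrow{\ \eta_S\ }M\otimes_TM^\vee\xrightarrow{\ 1\otimes u\otimes1\ }M\otimes_TB\otimes_TM^\vee .
\]
Then $u'_V=\Phi(u_{\Phi^*V})\,\eta_V$ for every $S$-module $V$.

If $Y\in\md T$ is indecomposable, $u_Y$ is not a split monomorphism, so it belongs to the radical of $\md T$. By additivity this is true for all $Y\in\md T$, in particular for $Y=\Phi^*V$ with $V\in\md S$. By Proposition \ref{easy}(1), $u'_V$ belongs to the radical of $\md S$. Hence it is not a split monomorphism unless $V=0$, and $u'$ is severe.

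Suppose that $z\,u_N=1$ for a $T$-module $N$, and set $z'=\Phi\big(z\,(1_B\otimes\varepsilon_N)\big)$. By the naturality of $u$ and the triangle identity,
\[
 z'u'_{\Phi N}=\Phi(z\,u_N\,\varepsilon_N)\,\eta_{\Phi N}=\Phi(\varepsilon_N)\,\eta_{\Phi N}=1 .
\]
So $\Phi(N)$ passes $u'$.
\end{proof}

\section{Proof of the Main Theorem}
\label{s3}

Let $F$ and $F_0$ be as in Theorem \ref{fun}. If $V\ne0$ passes $u$, then $F(V)\simeq F_0(V)\oplus F_0(V)$ is decomposable. If $V$ passes $u$ and $V^2\simeq W^2$, then $W$ passes $u$ too, being a direct summand of $V^2$, and $F(V)\simeq F(W)$. Thus the Main Theorem is a consequence of the following statement about tests.

\begin{theorem}\label{tests}
\begin{enumerate}
\item Let $\Mk$ be algebraically closed of characteristic $0$ and $S$ be representation infinite. There is a severe test over $S$ which is passed by a generic module, and also by a module $V$ such that $V^2\simeq W^2$ for some $W\not\simeq V$.
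\item Let $S$ be wild. There is a severe test over $S$ which is passed by an indecomposable pure-injective module. If $S$ is strictly wild, the test can be chosen so that it is also passed by a module $V$ such that $V^2\simeq W^2$ for some $W\not\simeq V$.
\end{enumerate}
\end{theorem}

We begin with the second assertion, which is easier.

\begin{proof}[Proof of Theorem \ref{tests}\,\textup{(2)}]
Let $T=\sK_4$, with the idempotents $e_1,e_2$ and the arrows $a_0,a_1,a_2,a_3$. Let $u$ be the test over $T$ given by the equations
\[
 a_0\zeta_0=e_2,\quad \zeta_0a_0=e_1,\quad \sum_{j=1}^3a_j\zeta_j=e_2,\quad \zeta_ia_j=\delta_{ij}e_1\quad(1\le i,j\le3).
\]
If $Y=(Y_1,Y_2)$ passes $u$, both maps $a_0:Y_1\to Y_2$ and $(a_1,a_2,a_3):Y_1^3\to Y_2$ are bijective. In finite dimension this forces $Y=0$, so $u$ is severe.

Let $L$ be the algebra with generators $x_j,y_j$ $(1\le j\le 3)$ and relations $y_ix_j=\delta_{ij}$, $\sum_jx_jy_j=1$. By Leavitt's theorem \cite{le}, $L\simeq L^3$ and $L\not\simeq L^2$ as $L$-modules. For an $L$-module $U$, the $T$-module
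\[
 \tilde U=(U,U;\,1,x_1,x_2,x_3)
\]
passes $u$: one takes for $\zeta_0,\zeta_1,\zeta_2,\zeta_3$ the maps $1,y_1,y_2,y_3$ from the second space to the first. The functor $U\mapsto\tilde U$ is fully faithful. Indeed, the column $(y_j)$ is inverse to the row $(x_j)$, so a linear map which commutes with all $x_j$ also commutes with all $y_j$.

As $S$ is wild, there is a finite embedding $\Phi:\Mod T\to\Mod S$. Let $u'$ be the severe test provided by Proposition \ref{trans}. It is passed by the module $V=\Phi(\tilde L)$, which is nonzero by Proposition \ref{easy}(1). By Lemma \ref{pi}, it is passed by an indecomposable pure-injective module. If $S$ is strictly wild, we can choose $\Phi$ fully faithful by Proposition \ref{easy}(2). Then $W=V^2$ is not isomorphic to $V$, while $W^2=V^4\simeq V^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Keep the notation of the preceding proof. Take $S=\sK_3$ and $\Phi=\Psi'\Psi$, where $\Psi:\Mod T\to\Mod\Sigma$ is the fully faithful functor from Section \ref{s1} and $\Psi'(X)=(X,X;1,x,y)$. The functor $\Psi'$ is fully faithful too. Let $F$ be obtained from $u'$ by Theorem \ref{fun}. Then $F\Psi':\Mod\Sigma\to\Mod R$ is a finite embedding. By the last assertion of that theorem, it is given by a bimodule which is free of finite rank over $\Sigma$. It identifies the non-isomorphic modules $\Psi(\tilde L)$ and $\Psi(\tilde L)^2$. If $U$ is a simple $L$-module, $\Psi(\tilde U)$ is indecomposable, but its image under $F\Psi'$ is not.
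\end{proof}

From now on $\Mk$ is algebraically closed of characteristic $0$ and $S$ is representation infinite. Let $s_1,\dots,s_m$ be a basis of $S$, and let $u$ be the test given by the single equation
\begin{equation}\label{e31}
 \sum_{l=1}^m(s_l\zeta_l-\zeta_ls_l)=1 .
\end{equation}
Taking traces, we see that $u$ is severe.

To find modules passing it, we use the following theorem of Enomoto \cite[Theorem A]{en}, which extends a result of Bongartz \cite{bo}. Let $\kD$ be the category of all $\sK_2$-modules $(Y_1,Y_2;a,b)$ with $\Ker a\cap\Ker b=0$. Then there is a functor $\Phi_0:\kD\to\Mod S$ which preserves short exact sequences, direct sums, finite dimensionality and indecomposability, and reflects isomorphism.

Every object of $\kD$ has a projective resolution inside $\kD$, so $\Phi_0\simeq\Phi_0(\sK_2)\otimes_{\sK_2}-$. For a $\Mk[x]$-module $U$ put $\Phi(U)=\Phi_0(U,U;1,x)$. Then $\Phi:\Mod\Mk[x]\to\Mod S$ is a global embedding. The bimodule $\Phi(\Mk[x])$ is finitely generated over $\Mk[x]$, since $\Phi_0(\sK_2)$ is finite dimensional, and flat, since $\Phi$ is exact. So it is free, say of rank $n$. Thus $\Phi(U)=U^n$, where $s_l$ acts by a matrix $A_l(x)\in\Mat_n(\Mk[x])$.

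Let $\Omega=\Mk(x)$, and let $D=\Omega\langle\partial\rangle$ be the ring of differential operators, where $\partial=d/dx$.

\begin{lemma}\label{diff}
There are matrices $Z_1,\dots,Z_m\in\Mat_n(D)$ such that
\[
 \sum_l\big(A_l(x)Z_l-Z_lA_l(x)\big)=1 .
\]
\end{lemma}
\begin{proof}
Let $\Omega$ act on $D$ by left multiplication, and put $t\cdot d=dx-xd$ for $d\in D$. The operator $t$ is $\Omega$-linear, $t\cdot1=0$ and $t\cdot\partial^j=j\partial^{j-1}$. Hence it is locally nilpotent and, as the characteristic is $0$, surjective. So $D$ is a module over $\Lambda=\Omega[[t]]$. The right multiplication by a polynomial $a(x)$ is the action of $a(x+t)\in\Lambda$. If we identify $\Mat_n(D)$ with $\Mat_n(\Lambda)\otimes_\Lambda D$, the left-hand side of the required equation is therefore given by the map $\delta\otimes1_D$, where
\[
 \delta:\Mat_n(\Lambda)^m\to\Mat_n(\Lambda),\qquad
 (X_l)\mapsto\sum_l\big(A_l(x)X_l-X_lA_l(x+t)\big).
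\]
The pairing $\tr(YX)$ on $\Mat_n(\Lambda)$ is perfect. The orthogonal complement to the image of $\delta$ is
\[
 \mathcal H=\{\,Y\in\Mat_n(\Lambda)\mid YA_l(x)=A_l(x+t)Y\text{ for all }l\,\}.
\]
Since $\Lambda$ is a discrete valuation ring, $\mathcal H$ is a direct summand of $\Mat_n(\Lambda)$, and every element of $\mathcal H^\perp$ falls into the image of $\delta$ after multiplication by a power of $t$.

We claim that $\tr Y\in t\Lambda$ for all $Y\in\mathcal H$. The constant term $Y(0)$ is an $\Omega$-linear endomorphism of the $S$-module $\Phi(\Omega)=\Omega^n$. This module is indecomposable, because so is the $\Mk[x]$-module $\Omega$. By Fitting's lemma, $Y(0)$ is either nilpotent or invertible.

Suppose that it is invertible, so $\det Y\ne0$. The elements $x$ and $x'=x+t$ of $\Omega((t))$ are algebraically independent over $\Mk$. The linear system $YA_l(x)=A_l(x')Y$ is defined over the infinite field $\Mk(x,x')$ and has a solution with nonzero determinant over an extension of this field. Hence it has such a solution over $\Mk(x,x')$ itself. Specializing $(x,x')$ to a general point $(\lambda,\mu)\in\Mk^2$ with $\lambda\ne\mu$, we get
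\[
 \Phi\big(\Mk[x]/(x-\lambda)\big)\simeq\Phi\big(\Mk[x]/(x-\mu)\big).
\]
This is impossible, as $\Phi$ reflects isomorphism. So $Y(0)$ is nilpotent, and the claim follows.

The linear form $Y\mapsto t^{-1}\tr Y$ on $\mathcal H$ extends to $\Mat_n(\Lambda)$, so it equals $\tr(YX_0)$ for some $X_0\in\Mat_n(\Lambda)$. Then $1-tX_0\in\mathcal H^\perp$, whence $t^q(1-tX_0)=\delta(X)$ for some $q\ge0$ and $X\in\Mat_n(\Lambda)^m$. Choose $d\in D$ with $t^q\cdot d=1$. Since $t\cdot1=0$ in $D$, we obtain
\[
 (\delta\otimes1_D)(X\otimes d)=(1-tX_0)\otimes1=1\otimes1,
\]
and the last element is the identity matrix of $\Mat_n(D)$.
\end{proof}

Fix a nonzero polynomial $h(x)$ such that the coefficients of all entries of the matrices $Z_l$ belong to $\Mk[x,h^{-1}]$. The next lemma is a variant of J\'onsson's examples \cite{jo}, in which we also keep track of a derivation.

\begin{lemma}\label{jon}
There are a finite field extension $\Omega'$ of $\Omega$, a subring $\kO\subset\Omega'$ containing $\Mk[x,h^{-1}]$ and stable under $\partial$, and an ideal $I\subset\kO$ such that
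\[
 \kO\oplus\kO\simeq I\oplus I\quad\text{and}\quad\kO\not\simeq I
\]
as $\Mk[x]$-modules.
\end{lemma}
\begin{proof}
Let $C$ be the elliptic curve $y^2=x^3-x$ and $\Omega'=\Mk(C)$, a quadratic extension of $\Omega$. Let $\Pi_0\subset C$ consist of the point at infinity and all zeros of the function $(x^3-x)h(x)$. Choose a point $P=(\lambda,\mu)\notin\Pi_0$. Its conjugate $P'=(\lambda,-\mu)$ differs from $P$ and does not lie in $\Pi_0$. Let $\kO$ be the ring of regular functions on the affine curve $C\setminus(\Pi_0\cup\{P\})$. It is a Dedekind domain containing $\Mk[x,h^{-1}]$. It is stable under $\partial$, because the map $x$ to the affine line is \'etale on this curve.

The group $\Pic\kO$ is the quotient of $C(\Mk)$ by the subgroup generated by $\Pi_0\cup\{P\}$. This subgroup is finitely generated, so its torsion part is finite, whereas $C(\Mk)$ has infinitely many points whose order is a power of $2$. Hence $\Pic\kO$ has an element of order $2$. Let $I$ be an ideal representing it. By Steinitz's theorem, $I\oplus I\simeq\kO\oplus(I\cdot I)\simeq\kO\oplus\kO$.

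Suppose that $\varphi:\kO\to I$ is an isomorphism of $\Mk[x]$-modules. It extends to an $\Omega$-linear automorphism of $\Omega'$. Put $\hat A=\Mk[[x-\lambda]]$, and let $\hat\Omega$ be its field of fractions. Then
\[
 \Omega'\otimes_\Omega\hat\Omega=\Omega'_P\times\Omega'_{P'}
\]
is the product of the completions at $P$ and $P'$, and each factor is one-dimensional over $\hat\Omega$. The localization of the $\Mk[x]$-module $\kO$ at the prime $(x-\lambda)$ is the local ring $\kO_{P'}$, and that of $I$ is a nonzero ideal of this ring. Hence both $\kO\otimes_{\Mk[x]}\hat A$ and $I\otimes_{\Mk[x]}\hat A$ are products of $\Omega'_P$ and an $\hat A$-lattice in $\Omega'_{P'}$. In both of them $\Omega'_P$ is the largest $(x-\lambda)$-divisible submodule. Thus $\varphi\otimes1$ preserves the line $\Omega'_P$.

The elements of $\End_\Omega\Omega'\simeq\Mat_2(\Omega)$ that preserve this line form a subalgebra containing $\Omega'$. It is proper, since $\Mat_2(\hat\Omega)$ preserves no line. As $\End_\Omega\Omega'$ has dimension $2$ over $\Omega'$, this subalgebra equals $\Omega'$. So $\varphi$ is the multiplication by an element of $\Omega'$, and $I$ is principal, a contradiction.
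\end{proof}

\begin{proof}[Proof of Theorem \ref{tests}\,\textup{(1)}]
We use the severe test $u$ given by \eqref{e31}. The ring $D$ acts on $\Omega$ and on $\Omega'$, and the entries of the matrices $Z_l$ preserve $\kO$. By Lemma \ref{diff}, these matrices give solutions of \eqref{e31} on both modules
\[
 G=\Phi(\Omega)=\Omega^n\quad\text{and}\quad V=\Phi(\kO)=\kO^n .
\]
So $G$ and $V$ pass $u$. The module $G$ is indecomposable and infinite dimensional, and it has dimension $n$ over the subfield $\Omega$ of its endomorphism ring. Hence it is generic. Finally, put $W=\Phi(I)$. By Lemma \ref{jon}, $V^2\simeq W^2$, and $V\not\simeq W$ because $\Phi$ is a global embedding. This completes the proof of Theorem \ref{tests} and of the Main Theorem.
\end{proof}

\end{document}
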